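\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=false]{hyperref}
\usepackage{microtype}
\usepackage{thmtools}
\usepackage{thm-restate}

\title{Poison subgroups in power quotients of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem*{ex*}{Example}
\newtheorem*{convention}{Convention}

\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Sp}{\mathrm{Sp}}
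\newcommand{\SL}{\mathrm{SL}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\begin{abstract}
Mangioni and Sisto conjectured that the quotient of a mapping class group by
suitable large powers of any finitely many elements is hierarchically
hyperbolic. We disprove this. In genus at least three, the quotient by any
nontrivial power of a genus one bounding pair map contains the Heisenberg
group, so it embeds in no hierarchically hyperbolic group. As in Goldman's
work on Shephard groups, the obstruction lies in a central extension created
by the power relation. For closed surfaces and sufficiently divisible powers,
this extension has Euler class of infinite order and the quotient is not
residually finite. Using two related obstructions, we show that the conjecture
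fails for every orientable surface of finite type whose mapping class group is
not hyperbolic, except possibly the spheres with five and seven punctures.
\end{abstract}

\maketitle

\section{Introduction}

Killing large powers of finitely many elements is a basic way to produce
quotients with controlled geometry. For suitable exponents it takes hyperbolic
groups to hyperbolic groups. Mapping class groups are hierarchically
hyperbolic \cite{BHS19}, and several results suggest that this property should
be preserved as well. It survives in quotients by suitable powers of a
pseudo-Anosov element \cite{BHS17}, and in quotients by suitable powers of all
Dehn twists \cite{BHMS24}. Mangioni and Sisto asked whether it survives for
arbitrary elements \cite[Question 3]{MS22}. They later proved this for the
five-punctured sphere under a technical hypothesis, and conjectured it for all
surfaces \cite{MS24}. Further work on such quotients can be found in
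\cite{FFMS25,MS26}.

Goldman's study of Shephard groups \cite{Gol24} shows how nonpositive
curvature can be lost in a power quotient. She proves that an infinite
quotient of a dihedral Artin group by powers of its generators is a central
extension of a Euclidean or hyperbolic lattice, with Euler class of infinite
order. She then uses these extensions as \emph{poison subgroups}: a group
containing one is not $\cat(0)$, and in the Euclidean case, where the
extension is commensurable to the Heisenberg group, it is not semihyperbolic.
The Euclidean case occurs only for a few small exponents. In this paper we
apply her strategy to products of commuting Dehn twists, and find obstructions
which persist for arbitrarily large exponents. The point is that a relation
$T_a^n=T_b^n$ forces $T_a^n$ to commute with everything that commutes with
$T_b$, and this effect propagates to many other curves.

Let $S=S_{g,p}$ be the connected orientable surface of genus $g$ with $p$
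punctures, and let $\overline S$ be the closed surface obtained by filling in
the punctures. We write $\Mod(S)$ for the group of orientation-preserving
mapping classes (which may permute the punctures), $\Mod^\pm(S)$ for the
extended mapping class group, and $T_a$ for the Dehn twist about a curve $a$.
The action on $H_1(\overline S;\Z)$ gives a homomorphism
$\Psi:\Mod(S)\to\Sp_{2g}(\Z)$. We denote normal closures by $\ncl{\cdot}$.

\begin{conj*}[Mangioni--Sisto \cite{MS24}]
Let $S$ be a surface of finite type and let $f_1,\dots,f_l\in\Mod^\pm(S)$.
There is an integer $n\geq1$ such that, for all nonzero integers
$k_1,\dots,k_l$, the quotient
\[
    \Mod^\pm(S)/\ncl{f_1^{k_1n},\dots,f_l^{k_ln}}
\]
is a hierarchically hyperbolic group.
\end{conj*}

\begin{convention}
A statement holds for \emph{all sufficiently divisible} $n$ if it holds for
every positive multiple of some $n_0\geq 1$. We work in $\Mod(S)$ until
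Section \ref{sec:conj}, where we return to $\Mod^\pm(S)$.
\end{convention}

Our first result gives a counterexample with a single relator and any
exponent. A \emph{genus one bounding pair map} is a product $T_aT_b^{-1}$,
where $a$ and $b$ are disjoint nonseparating curves which together bound an
unpunctured subsurface of genus one.

\begin{restatable}{theorem}{thmheisenberg}\label{thm:heisenberg}
Let $S=S_{g,p}$ with $g\geq3$, let $f$ be a genus one bounding pair map, and
let $n\geq1$. If $N$ is a normal subgroup of $\Mod(S)$ with
$f^n\in N\leq\ker\Psi$, then $\Mod(S)/N$ contains the 3-dimensional integer
Heisenberg group. In particular, $\Mod(S)/\ncl{f^n}$ does not embed in any
semihyperbolic group, nor in any hierarchically hyperbolic group.
\end{restatable}

Because of the freedom in the choice of $N$, the conjecture cannot be repaired
by excluding multitwists or by asking for connected supports.

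\begin{ex*}
Let $Y$ be the genus one subsurface bounded by $a$ and $b$. Choose curves
$c,d$ which fill $Y$ and each bound a one-holed torus in $Y$, and put
$h=T_cT_d^{-1}$. Then $h$ and $hf$ are supported on $Y$, are pseudo-Anosov
there, and lie in $\ker\Psi$. Since $h$ commutes with $f$, the subgroup
$\ncl{h^{n_1},(hf)^{n_2}}$ contains $f^{n_1n_2}$. So the quotient contains the
Heisenberg group for all $n_1,n_2\geq1$.
\end{ex*}

For closed surfaces, the Heisenberg group sits inside a normal subgroup which
is a higher rank analogue of a dihedral Shephard group.

\begin{restatable}{theorem}{thmeuler}\label{thm:euler}
Let $S=S_{g,0}$ with $g\geq3$, let $f=T_aT_b^{-1}$ be a genus one bounding
pair map, let $n\geq1$, and put $Q=\Mod(S)/\ncl{f^n}$. The normal closure $L$
of $T_a^n$ in $Q$ is a central extension of the level $n$ congruence subgroup
of $\Sp_{2g}(\Z)$. Moreover,
\begin{enumerate}
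    \item $Q$ is not acylindrically hyperbolic, and
    \item for all sufficiently divisible $n$, the Euler class of $L$ has
    infinite order and $Q$ is not residually finite.
\end{enumerate}
\end{restatable}

By comparison, quotients by suitable powers of all Dehn twists are
acylindrically hyperbolic \cite{DHS21}.

In genus one and two we use a \emph{simple push}, by which we mean a product
$T_aT_b^{-1}$ where $a$ and $b$ are nonseparating curves which together bound
a once-punctured annulus. Here the poison subgroup is a centralizer.

\begin{restatable}{theorem}{thmpush}\label{thm:push}
Let $S=S_{g,p}$, where $g=1$ and $p\geq2$, or $g=2$ and $p\geq1$, and let $f$
be a simple push. For all sufficiently divisible $n$, every finite index
subgroup of $\Mod(S)/\ncl{f^n}$ has a finite subset whose centralizer is not
finitely generated. In particular, no finite index subgroup is semihyperbolic.
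\end{restatable}

\begin{ex*}
The pure mapping class group of $S_{1,2}$ has index two in $\Aut(F_2)$, and a
simple push is conjugation by a primitive element. So in this case one is
killing the $n$-th powers of the primitive elements of $F_2$. The resulting
quotient of $F_2$ was studied in \cite{BRH20}.
\end{ex*}

On a sphere there are no nonseparating curves. There we arrange for the powers
of twists to generate a central subgroup of a finite index subgroup, and the
obstruction is the way permutations of the punctures act on it. (Injective
metric spaces are recalled in Section \ref{sec:background}.)

\begin{restatable}{theorem}{thmsphere}\label{thm:sphere}
Let $S=S_{0,p}$ with $p\geq6$ and $p\neq7$, or let $S=S_{2,0}$. There are
$f_1,\dots,f_l\in\Mod(S)$ such that, for all sufficiently divisible $n$, the
group $\Mod(S)/\ncl{f_1^n,\dots,f_l^n}$ has no geometric action on an
injective metric space. In particular, it is not a hierarchically hyperbolic
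group.
\end{restatable}

This last obstruction comes from the work of Petyt--Spriano \cite{PS23} and
Hoda \cite{Hod23} on crystallographic groups. Unlike the other two, it says
nothing about finite index subgroups. Together, the three obstructions give
the following.

\begin{restatable}{theorem}{thmall}\label{thm:all}
Let $S=S_{g,p}$ with $3g-3+p\geq2$, and suppose $S$ is neither $S_{0,5}$ nor
$S_{0,7}$. Then the Mangioni--Sisto conjecture is false for $S$, and it
remains false if $\Mod^\pm(S)$ is replaced by $\Mod(S)$.
\end{restatable}

When $3g-3+p\leq1$ the mapping class group is virtually free, and the
conjecture holds by Dehn filling \cite{Osi07}. We do not decide the two
remaining orientable surfaces. For $S_{0,5}$, the conjecture is proved in
\cite{MS24} provided the partial pseudo-Anosovs among the $f_i$ have no
``hidden symmetries''. At the end of Section \ref{sec:sphere} we explain why
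our argument misses $S_{0,7}$.

\subsection{Organization of paper}

Section \ref{sec:background} collects the results we need on nonpositive
curvature and on powers of Dehn twists. Theorems \ref{thm:heisenberg} and
\ref{thm:euler} are proved in Section \ref{sec:bp}, and Theorem \ref{thm:push}
in Section \ref{sec:push}. In Section \ref{sec:centers} we restrict the
possible centers of groups acting on injective metric spaces, and in Section
\ref{sec:sphere} we use this to prove Theorem \ref{thm:sphere}. Theorem
\ref{thm:all} is deduced in Section \ref{sec:conj}.

\section{Nonpositive curvature and Dehn twists}
\label{sec:background}

\subsection{Nonpositive curvature}

We will not need the definition of a hierarchically hyperbolic group, only two
of its consequences.

\begin{defn}
A nonempty metric space $X$ is \emph{injective} if every family of closed
balls $B(x_i,r_i)$ with $d(x_i,x_j)\leq r_i+r_j$ for all $i,j$ has a common
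point. An isometric action of a group $G$ on $X$ is \emph{geometric} if, for
some $x\in X$, the set $\{\,h\in G: d(x,hx)\leq r\,\}$ is finite for every
$r$, and $X$ is a bounded neighborhood of $Gx$.
\end{defn}

Injective spaces are complete and geodesic; see \cite{Lan13}.

\begin{prop}[Haettel--Hoda--Petyt \cite{HHP23}]\label{prop:hhp}
Every hierarchically hyperbolic group acts geometrically on an injective
metric space and is semihyperbolic.
\end{prop}

\begin{prop}[Alonso--Bridson \cite{AB95}]\label{prop:semihyp}
In a semihyperbolic group, every polycyclic subgroup is virtually abelian, and
the centralizer of every finite subset is finitely generated.
\end{prop}

See also \cite[\S III.$\Gamma$.4]{BH99}. We use acylindrical hyperbolicity
through the following facts.

\begin{prop}[\cite{DGO17,Osi16}]\label{prop:acyl}
Let $G$ be acylindrically hyperbolic. Then $G$ has finite center, $G$ has an
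infinite normal subgroup of infinite index, and every infinite normal subgroup
of $G$ is acylindrically hyperbolic.
\end{prop}

\subsection{Powers of Dehn twists}

A \emph{curve} is an isotopy class of simple closed curves which bound neither
a disc nor a once-punctured disc. We refer to \cite{FM12} for the change of
coordinates principle, the Birman exact sequence, the Birman--Hilden theorem,
and the formula $hT_ah^{-1}=T_{h(a)}$. Let $\PMod(S)$ be the subgroup of
$\Mod(S)$ fixing each puncture, and let $\DT_K$ be the normal subgroup
generated by the $K$-th powers of all Dehn twists.

\begin{thm}[Dahmani; Dahmani--Hagen--Sisto]\label{thm:dahmani}
Suppose $3g-3+p\geq2$. For all sufficiently divisible $K$,
\begin{enumerate}
    \item the assignment $s_a\mapsto T_a^K$ defines an isomorphism
    \[
        \big\langle\, s_a \ (a\text{ a curve}) \ \big|\
        s_as_bs_a^{-1}=s_{T_a^K(b)} \text{ for all } a,b \,\big\rangle
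        \longrightarrow \DT_K,
    \]
    \item $\PMod(S)/\DT_K$ is acylindrically hyperbolic.
\end{enumerate}
\end{thm}

Part (1) is Dahmani's presentation of the group generated by a composite
rotating family \cite[Thm.~2.2]{Dah18}, applied to the family
$\{\langle T_a^K\rangle\}$ of \cite[\S5]{DHS21}. (The commutation relations
between disjoint curves are among those displayed.) Part (2) is the main
theorem of \cite{DHS21}. Neither part is used for Theorem
\ref{thm:heisenberg}.

\begin{cor}\label{cor:count}
Let $K$ be as in Theorem \ref{thm:dahmani}. Let $M$ be a $\Mod(S)$-module on
which $\DT_K$ acts trivially, and let $\varphi$ be an equivariant map from the
set of curves to $M$. Then $T_a^K\mapsto\varphi(a)$ defines a homomorphism
$\Phi:\DT_K\to M$, and $\Phi(huh^{-1})=h\Phi(u)$ for all $h\in\Mod(S)$ and
$u\in\DT_K$.
\end{cor}

\begin{proof}
We have $\varphi(T_a^K(b))=\varphi(b)$, so the relations of Theorem
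\ref{thm:dahmani}(1) hold in $M$. Equivariance can be checked on generators.
\end{proof}

We also record a standard observation.

\begin{lemma}\label{lem:cross}
If two nonseparating curves of $S$ become isotopic in $\overline S$, then they
are joined by a finite sequence of nonseparating curves of $S$ in which
consecutive terms together bound a once-punctured annulus.
\end{lemma}

\begin{proof}
Regard the punctures as marked points of $\overline S$ and take a smooth
isotopy between the curves. After a small perturbation, the moving curve meets
the marked points at finitely many times, crossing a single marked point
transversally at each of them. Between these times its isotopy class in $S$ is
constant. The classes just before and just after a crossing are the boundary
components of a thin annular neighborhood of the curve at the time of the
crossing, and this annulus contains one marked point.
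\end{proof}

\begin{notat}
When an exponent $n$ and a quotient $\Mod(S)/N$ have been fixed, $t_c$ denotes
the image of $T_c^n$ in the quotient. Thus conjugation by the image of
$h\in\Mod(S)$ sends $t_c$ to $t_{h(c)}$.
\end{notat}

\section{Bounding pair quotients}
\label{sec:bp}

In this section $g\geq3$, $f$ is a genus one bounding pair map, and $N$ is a
normal subgroup with $f^n\in N\leq\ker\Psi$. We put $Q=\Mod(S)/N$ and also
write $\Psi$ for the induced map $Q\to\Sp_{2g}(\Z)$.

Choose the sign of the intersection form so that $\Psi(T_c)=\tau_{[c]}$, where
\[
    \tau_v(x)=x+\langle v,x\rangle v
\]
and $[c]\in H_1(\overline S;\Z)$ is the class of $c$ with either orientation.

\subsection{Powers of twists generate a central extension}

If $p=0$, let $\Sigma=S$. Otherwise, let $D\subset\overline S$ be a closed
disc with all the punctures in its interior, and let
$\Sigma=\overline S\setminus D$. Define $L\leq Q$ to be the subgroup generated
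by the $t_c$ with $c$ a nonseparating curve in $\Sigma$. When $p=0$ this is
the subgroup $L$ of Theorem \ref{thm:euler}.

\begin{lemma}\label{lem:homologous}
If $c,c'$ are nonseparating curves in $\Sigma$ with $[c]=\pm[c']$, then
$t_c=t_{c'}$.
\end{lemma}

\begin{proof}
Suppose first that $c$ and $c'$ together bound a compact subsurface of
$\Sigma$, of genus $h$. If $h=0$ they are isotopic. If $h=1$, then
$T_cT_{c'}^{-1}$ is conjugate to $f^{\pm1}$ by change of coordinates. The two
twists commute, so $t_ct_{c'}^{-1}$ is the image of a conjugate of $f^{\pm n}$
and is trivial. If $h>1$, cut the subsurface into a chain of $h$ two-holed
tori and apply the case $h=1$ to each.

Suppose next that $p>0$ and that $c$ and $c'$ are isotopic in $\overline S$.
Since $\Sigma$ is homeomorphic to $S_{g,1}$, Lemma \ref{lem:cross} reduces us
to the case where they bound an annulus of $\overline S$ containing $D$. They
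then also bound the complement of this annulus, which is a genus $g-1$
subsurface of $\Sigma$. So $t_c=t_{c'}$. Thus $t_c$ depends only on the
isotopy class of $c$ in $\overline S$.

Finally, a theorem of Putman \cite{Put08} (see also \cite{HM12}) says that on
a closed surface of genus at least three, any two homologous nonseparating
curves are joined by a sequence of curves in the same homology class in which
consecutive terms are disjoint. A consecutive pair can be isotoped into
$\Sigma$. It separates $\overline S$ into two pieces, at least one of which
lies in $\Sigma$, so the first paragraph applies to it.
\end{proof}

\begin{lemma}\label{lem:central}
The subgroup $L\cap\ker\Psi$ is central in $L$, and $\Psi(L)$ is generated by
the $\tau_v^n$ with $v$ primitive.
\end{lemma}

\begin{proof}
An element of $L\cap\ker\Psi$ is represented by a mapping class $h\in\ker\Psi$
supported in $\Sigma$. If $c$ is a nonseparating curve in $\Sigma$, then so is
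$h(c)$, and $[h(c)]=\pm[c]$. By Lemma \ref{lem:homologous}, $t_{h(c)}=t_c$. So
the element commutes with each generator of $L$. The second statement holds
because the classes of nonseparating curves are exactly the primitive classes.
\end{proof}

This is enough to locate the poison subgroup.

\thmheisenberg*

\begin{proof}
Choose members $e,u,v$ of a symplectic basis with $\langle u,v\rangle=1$ and
$\langle e,u\rangle=\langle e,v\rangle=0$. For $w\in\{u,v\}$, define
endomorphisms
\[
    M_w(x)=\langle w,x\rangle e+\langle e,x\rangle w,
    \qquad E(x)=\langle e,x\rangle e.
\]
By Lemma \ref{lem:central}, $\Psi(L)$ contains
\[
    X_w\coloneqq\tau_{w+e}^n\tau_w^{-n}\tau_e^{-n}=I+nM_w.
\]
We have $M_uM_v=E=-M_vM_u$ and $M_w^2=M_wE=EM_w=E^2=0$. Hence
$[X_u,X_v]=I+2n^2E$. This element has infinite order and commutes with $X_u$
and $X_v$, so $\langle X_u,X_v\rangle$ is nilpotent and not virtually abelian.

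Choose lifts of $X_u$ and $X_v$ to $L$. By Lemma \ref{lem:central}, they
generate a central extension of $\langle X_u,X_v\rangle$. This group is
finitely generated, nilpotent, and not virtually abelian, so it has a
torsion-free nonabelian subgroup $J$ of finite index. Take a noncentral
element $x$ of the second center of $J$, and $y\in J$ with $[x,y]\neq1$. Then
$[x,y]$ is central in $J$ and has infinite order. The resulting map from the
Heisenberg group onto $\langle x,y\rangle$ is injective on the center, hence
injective.

The last statement follows from Propositions \ref{prop:semihyp} and
\ref{prop:hhp}, since $f\in\ker\Psi$.
\end{proof}

\subsection{The Euler class}

Now let $p=0$ and $N=\ncl{f^n}$, and let $\Lambda$ be the kernel of
$\Sp_{2g}(\Z)\to\Sp_{2g}(\Z/n\Z)$. Let $\widetilde\Gamma$ be the preimage of
$\Sp_{2g}(\Z)$ in the universal cover of $\Sp_{2g}(\R)$. It is a central
extension of $\Sp_{2g}(\Z)$ by $Z=\pi_1(\Sp_{2g}(\R))\cong\Z$. We need four
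classical results, all valid for $g\geq3$.
\begin{itemize}
    \item The $\tau_v^n$ with $v$ primitive generate $\Lambda$ \cite{Men65}.
    \item Every normal subgroup of $\Lambda$ is finite or has finite index
    \cite{Mar91}.
    \item $H_2(\Lambda;\Z)$ is finitely generated of rank one \cite{Bor}; see
    also \cite{FP}.
    \item $\widetilde\Gamma$ is not residually finite \cite{Del78}. Hence
    neither is any of its finite index subgroups.
\end{itemize}

\begin{lemma}\label{lem:lift}
For all sufficiently divisible $n$, the map $\Psi:L\to\Sp_{2g}(\Z)$ lifts to a
homomorphism $\widetilde\Psi:L\to\widetilde\Gamma$.
\end{lemma}

\begin{proof}
For $v\in\Z^{2g}$, the maps $x\mapsto x+s\langle v,x\rangle v$ with $s\in\R$
form a one-parameter subgroup of $\Sp_{2g}(\R)$. Lift it to a one-parameter
subgroup of the universal cover, and let $\tilde\tau_v\in\widetilde\Gamma$ be
the value at $s=1$. By uniqueness of lifts, $\tilde\tau_{-v}=\tilde\tau_v$,
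and $\tilde h\tilde\tau_v\tilde h^{-1}=\tilde\tau_{hv}$ whenever $\tilde h$
covers $h$. So the elements $\tilde\tau_{[c]}^n$ satisfy the relations of
Theorem \ref{thm:dahmani}(1) with $K=n$, and
$T_c^n\mapsto\tilde\tau_{[c]}^n$ defines a homomorphism
$\DT_n\to\widetilde\Gamma$. It kills every $\Mod(S)$-conjugate of $f^n$,
because the two curves of a bounding pair are homologous. It therefore
descends to $\DT_n/N$, which contains $L$.
\end{proof}

\thmeuler*

\begin{proof}
Let $C=L\cap\ker\Psi$. By Lemma \ref{lem:central}, $C$ is central in $L$ and
$L/C\cong\Lambda$.

Suppose $Q$ is acylindrically hyperbolic. By Proposition \ref{prop:acyl}, so
is $L$. Then $C$ is finite, and $L$ has an infinite normal subgroup of
infinite index. Its image in $\Lambda$ has the same properties, which is
impossible. This proves (1).

For (2), take $n$ as in Lemma \ref{lem:lift}, and let $\widetilde\Lambda$ be
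the preimage of $\Lambda$ in $\widetilde\Gamma$. The coefficient map
$\widetilde\Psi:C\to Z$ sends the Euler class of $L$ to that of
$\widetilde\Lambda$. If the latter had finite order $m$, then pushing out
along multiplication by $m$ would embed $\widetilde\Lambda$ in the residually
finite group $\Lambda\times\Z$. So both classes have infinite order.

Now let $L'=[L,L]$ and $E=\widetilde\Psi(L')$. The image of $E$ in $\Lambda$
is $[\Lambda,\Lambda]$, which is infinite and normal, hence of finite index.
If $E\cap Z$ were trivial, then $EZ\cong[\Lambda,\Lambda]\times\Z$ would be a
residually finite subgroup of finite index in $\widetilde\Gamma$. Thus
$E\cap Z$ is infinite cyclic. It follows that $E$ has finite index in
$\widetilde\Gamma$ and is not residually finite.

By the five-term exact sequence, $L'\cap C$ is a quotient of
$H_2(\Lambda;\Z)$, so it is finitely generated of rank at most one. It maps
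onto $E\cap Z$ and contains the kernel of $L'\to E$, so that kernel is finite.
A quotient of a residually finite group by a finite normal subgroup is
residually finite. Therefore $L'$ is not residually finite, and neither is
$Q$.
\end{proof}

\section{Point-pushing quotients}
\label{sec:push}

In this section $S$ is as in Theorem \ref{thm:push}. Let $B$ be the kernel of
the surjection $\Mod(S)\to\Mod(\overline S)$. It is a quotient of the
$p$-strand braid group of $\overline S$, so it is finitely generated. Call two
nonseparating curves \emph{partners} if they together bound a once-punctured
annulus. Every nonseparating curve has a partner, partners are distinct
curves, and $\Mod(S)$ acts transitively on pairs of partners.

We will show that the centralizer of the image of $B$ contains powers of
twists, but has infinite index in a suitable free quotient. We begin with this
quotient. Let $F=\langle\, x,y,z\mid xyz=1\,\rangle$, a free group of rank
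two.

\begin{lemma}\label{lem:theta}
There are a finite index subgroup $H\leq\Mod(S)$ and a surjection
$\theta:H\to F$ such that
\begin{enumerate}
    \item $B\leq\ker\theta$,
    \item for every curve $c$, we have $T_c^2\in H$, and $\theta(T_c^2)$ is
    conjugate to a power of $x$, $y$, or $z$, and
    \item $\theta(T_c^2)=x$ for some nonseparating curve $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to construct $H$ and $\theta$ for $\overline S$ and pull them
back. If $g=1$, take the level two subgroup of
$\Mod(\overline S)=\SL_2(\Z)$. Its quotient by $\pm I$ is $F$, where $x,y,z$
represent the three conjugacy classes of squares of twists.

If $g=2$, the Birman--Hilden theorem gives a surjection
$\Mod(\overline S)\to\Mod(S_{0,6})$. It sends nonseparating twists to half
twists, with every half twist arising in this way, and it sends separating
twists to squares of twists. Let $H$ be the preimage of $\PMod(S_{0,6})$, and
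define $\theta$ by forgetting two punctures. Here $\PMod(S_{0,4})\cong F$, and
its Dehn twists are the conjugates of $x,y,z$. The forgetful map sends each
twist to a twist or to the identity, which gives (2). Every twist of $S_{0,4}$
is the image of the square of a half twist of $S_{0,6}$, which gives (3).
\end{proof}

\begin{lemma}\label{lem:partners}
For all sufficiently divisible $K$, partners lie in different $\DT_K$-orbits.
\end{lemma}

\begin{proof}
Since $\DT_K$ is normal, it suffices to treat one pair $a,b$. Represent them
by elements $\alpha,\beta$ of the free group $\pi_1(S)$. Then $\alpha$ is not
conjugate to $\beta^{\pm1}$. Free groups are conjugacy separable, so the same
holds in some finite characteristic quotient. The mapping classes which induce
inner automorphisms of this quotient form a finite index normal subgroup, and
none of them sends $a$ to $b$. This subgroup contains $\DT_K$ whenever $K$ is
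a multiple of its index.
\end{proof}

Fix $K=2k$ with $k\geq4$ for which Theorem \ref{thm:dahmani} and Lemma
\ref{lem:partners} hold. The triangle group
$\Delta=F/\ncl{x^k,y^k,z^k}$ is a cocompact Fuchsian group. In particular, the
centralizer of each nontrivial element is cyclic, and each nontrivial
conjugacy class is infinite. Let $\bar\theta:H\to\Delta$ be the map induced by
$\theta$. By Lemma \ref{lem:theta}(2), $\DT_K\leq\ker\bar\theta$.

Let $\mathcal O$ be the set of $\DT_K$-orbits of curves, and write $\hat c$
for the orbit of $c$. Put $\kappa(c)=\bar\theta(T_c^2)$. Then
\begin{equation}\label{eq:kappa}
    \kappa(h(c))=\bar\theta(h)\kappa(c)\bar\theta(h)^{-1}
    \qquad\text{for } h\in H,
\end{equation}
so $\kappa(c)$ depends only on $\hat c$. By Lemma \ref{lem:theta}(1), partners
have the same value of $\kappa$. Finally, let $\F_2[\mathcal O]$ be the vector
space with basis $\mathcal O$ over the field with two elements. Corollary
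\ref{cor:count} gives an equivariant homomorphism
\[
    \Phi:\DT_K\to\F_2[\mathcal O],\qquad \Phi(T_c^K)=\hat c.
\]

\thmpush*

\begin{proof}
Let $n$ be a multiple of $2K$, and put $N=\ncl{f^n}$ and $Q=\Mod(S)/N$. Then
$N\leq B\cap\ker\Phi$, so $\theta$ and $\bar\theta$ descend to $H/N$, and
$\Phi$ descends to $\DT_K/N$.

Let $Q'$ have finite index in $Q$. The group $B'=Q'\cap(B/N)$ is finitely
generated and normal in $Q'$. Its centralizer $C'$ in $Q'$ is therefore normal
in $Q'$ and is the centralizer of a finite set. We show that the finite index
subgroup $C=C'\cap(H/N)$ of $C'$ is not finitely generated. Note that
$\theta(C)$ is normal in a finite index subgroup of $F$. A nontrivial normal
subgroup of infinite index in a free group is never finitely generated, so it
suffices to prove that
\[
    \theta(C)\neq1 \qquad\text{and}\qquad \bar\theta(C)=1.
\]

If $a$ and $b$ are partners, then $t_a=t_b$ in $Q$. So by Lemma
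\ref{lem:cross}, $t_{h(c)}=t_c$ for every nonseparating $c$ and every
$h\in B$. That is, $t_c$ centralizes $B/N$, and hence a positive power of
$t_c$ lies in $C$. By Lemma \ref{lem:theta}(3), $\theta(C)\neq1$.

Now suppose that $h\in C$ and $\gamma=\bar\theta(h)\neq1$. By Lemma
\ref{lem:theta}(3) and \eqref{eq:kappa}, the values of $\kappa$ on
nonseparating curves include the whole conjugacy class of $x$ in $\Delta$.
This is an infinite set of elements of finite order, and only finitely many of
them lie in the cyclic centralizer of $\gamma$. So there are nonseparating
curves $a_1,a_2,\dots$ such that the $\kappa(a_i)$ are distinct and none of
them commutes with $\gamma$. Choose a partner $b_i$ for each $a_i$, and let
$u_i\in B/N$ be the image of $T_{a_i}^KT_{b_i}^{-K}$. Since $B'$ has finite
index in $B/N$, we may renumber so that $u_1B'=u_2B'=u_3B'$.

For $i=2,3$, the element $h$ commutes with $u_1^{-1}u_i$, so it fixes
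\[
    \Phi(u_1^{-1}u_i)=\hat a_1+\hat b_1+\hat a_i+\hat b_i.
\]
These four orbits are distinct, by Lemma \ref{lem:partners} and because
$\kappa(a_1)\neq\kappa(a_i)$. Hence $h$ permutes them, and by
\eqref{eq:kappa}, conjugation by $\gamma$ preserves the set
$\{\kappa(a_1),\kappa(a_i)\}$. It therefore preserves the intersection of
these two sets, which is $\{\kappa(a_1)\}$. This contradicts the choice of
$a_1$, so $\bar\theta(C)=1$.

The last statement of the theorem follows from Proposition
\ref{prop:semihyp}.
\end{proof}

\section{Centers of groups acting on injective spaces}
\label{sec:centers}

Hoda \cite{Hod23} showed that the point group of a Helly crystallographic
group preserves an $\ell^\infty$ norm, and Petyt and Spriano \cite{PS23}
proved the corresponding statement for hierarchically hyperbolic groups. We
need a version in which the abelian subgroup may have infinite index.

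\begin{prop}\label{prop:monomial}
Suppose $G$ acts geometrically on an injective metric space. Let $G_0$ be a
finite index normal subgroup of $G$, with center $Z$. Then $Z$ is finitely
generated, and $Z\otimes\R$ has a basis in which the conjugation action of $G$
is by signed permutation matrices.
\end{prop}

We first find an injective subspace on which $Z$ acts geometrically. The next
lemma adapts the iterated circumcenter proof of the fixed point theorem for
injective spaces \cite[Prop.~1.2]{Lan13}.

\begin{lemma}\label{lem:displacement}
Let $X$ be injective, let $\mathcal S$ be a set of isometries of $X$ closed
under inversion, and let $C\geq0$. If the subspace
\[
    X_C=\{\,x\in X: d(x,sx)\leq C\text{ for all }s\in\mathcal S\,\}
\]
is nonempty, then it is injective.
\end{lemma}

\begin{proof}
Call $Y\subseteq X$ \emph{admissible} if it is nonempty and is the
intersection of a nonempty family of closed balls $B(x_i,r_i)$. Adding the
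ball $B(x,C)$ to this family and using injectivity, we see that
\begin{equation}\label{eq:enlarge}
    d(x,x_i)\leq r_i+C\text{ for all }i
    \quad\Longleftrightarrow\quad d(x,Y)\leq C.
\end{equation}
Call an admissible set $Y$ \emph{stable} if $d(sy,Y)\leq C$ for all $y\in Y$
and $s\in\mathcal S$.

Let $Y$ be stable, of diameter $\delta$, and put
\[
    Y'=Y\cap\bigcap_{y\in Y}B(y,\delta/2).
\]
The balls defining $Y$, together with the balls $B(y,\delta/2)$, satisfy the
hypothesis in the definition of injectivity. So $Y'$ is admissible, and it has
diameter at most $\delta/2$. For $y'\in Y'$ and $s\in\mathcal S$ we have
$d(sy',Y)\leq C$, and for each $y\in Y$,
\[
    d(sy',y)=d(y',s^{-1}y)\leq\delta/2+d(s^{-1}y,Y)\leq\delta/2+C.
\]
By \eqref{eq:enlarge}, $Y'$ is stable. Iterating gives a nested sequence of
closed stable sets $Y_j$ whose diameters tend to zero. By completeness they
have a common point $y$, and $d(y,sy)\leq C+\diam Y_j$ for all $j$. Thus every
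stable set meets $X_C$.

Now take points $x_i\in X_C$ and radii with $d(x_i,x_j)\leq r_i+r_j$, and let
$Y=\bigcap_iB(x_i,r_i)$. For $y\in Y$ and $s\in\mathcal S$ we have
$d(sy,x_i)\leq d(sy,sx_i)+d(sx_i,x_i)\leq r_i+C$. So $Y$ is stable by
\eqref{eq:enlarge}, and it contains a point of $X_C$.
\end{proof}

The rest of the proof combines the usual argument for cocompactness of
centralizers with the stable norm argument of \cite{Hod23}.

\begin{proof}[Proof (of Prop.~\ref{prop:monomial})]
Let $X$ be the injective space, fix $x_0\in X$, and choose $D$ so that every
point of $X$ is within $D$ of $G_0x_0$. By the \v{S}varc--Milnor lemma, $G_0$
has a finite symmetric generating set $\mathcal S$. Choose $C$ with
$x_0\in X_C$. Then $X_C$ is $Z$-invariant, and it is injective by Lemma
\ref{lem:displacement}.

Suppose $x\in X_C$ and $h\in G_0$ satisfy $d(x,hx_0)\leq D$. Each $h^{-1}sh$
with $s\in\mathcal S$ moves $x_0$ by at most $C+2D$. So as $x$ and $h$ vary,
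the tuple $(h^{-1}sh)_{s\in\mathcal S}$ takes finitely many values, say those
given by $h_1,\dots,h_m$. If $h$ and $h_j$ give the same tuple, then
$hh_j^{-1}\in Z$, and
\[
    d(x,hh_j^{-1}x_0)\leq D'\coloneqq D+\max_i d(x_0,h_ix_0).
\]
Thus $Z$ acts geometrically on $X_C$. In particular, $Z$ is finitely generated
and its orbit map is a quasi-isometric embedding.

For $z\in Z$, let $\|z\|=\lim_{k\to\infty} d(x_0,z^kx_0)/k$. This function is
homogeneous, subadditive, and invariant under conjugation by $G$, and
$\|z\|\leq d(x_0,zx_0)$. Since the orbit map is a quasi-isometric embedding,
it extends to a $G$-invariant norm on $V=Z\otimes\R$.

We claim that $V$ is injective. Balls in $V$ are compact, so it suffices to
consider finitely many balls $B(v_i,r_i)$ with $\|v_i-v_j\|\leq r_i+r_j$, and
to find a common point after an arbitrarily small increase of the radii. After
such an increase, a small perturbation of the centers, and a rescaling, we may
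assume that the inequalities are strict and that $v_i$ is the image of some
$z_i\in Z$. For large $k$ we then have
$d(z_i^kx_0,z_j^kx_0)\leq kr_i+kr_j$, so the balls $B(z_i^kx_0,kr_i)$ have a
common point in $X_C$. This point is within $D'$ of $wx_0$ for some $w\in Z$.
Writing $w$ also for its image in $V$, we get
\[
    \|w-kv_i\|\leq d(wx_0,z_i^kx_0)\leq kr_i+D'
\]
for all $i$. Any limit point of $w/k$ as $k\to\infty$ lies in all the balls
$B(v_i,r_i)$, which proves the claim.

By a theorem of Nachbin \cite{Nac50}, a finite-dimensional injective normed
space is linearly isometric to $\R^d$ with the $\ell^\infty$ norm. The linear
isometries of that norm are the signed permutation matrices.
\end{proof}

\section{Punctured spheres}
\label{sec:sphere}

Let $S=S_{0,p}$ with $p\geq6$ and $p\neq7$, and label the punctures
$1,\dots,p$. Put $P=\PMod(S)$, and let $P_2$ be the subgroup generated by the
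squares of elements of $P$. It is normal of finite index in $\Mod(S)$, and
$P/P_2$ is abelian.

\begin{defn}
A \emph{$k$-curve} is a curve bounding a disc with exactly $k$ punctures; we
say that it \emph{surrounds} these punctures. A curve is \emph{small} if it is
a $2$-curve, or if $p$ is odd and it is a $3$-curve. A \emph{packing} is a set
of small curves whose discs are disjoint and together contain every puncture.
Let $\mathcal R\subset\Mod(S)$ consist of
\begin{enumerate}
    \item the twists $T_a$ where $a$ is not small, and
    \item the products $T_{a_1}\cdots T_{a_m}$ where $\{a_1,\dots,a_m\}$ is a
    packing.
\end{enumerate}
\end{defn}

The set $\mathcal R$ is a finite union of conjugacy classes, and we take
$f_1,\dots,f_l$ to be representatives of these classes. Fix an even $n$ such
that Theorem \ref{thm:dahmani} holds with $K=n$, and put
\[
    N=\ncl{f_1^n,\dots,f_l^n},\qquad Q=\Mod(S)/N,\qquad A=\DT_n/N.
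\]
In $Q$ we have $t_a=1$ if $a$ is not small, and
\begin{equation}\label{eq:packing}
    t_{a_1}\cdots t_{a_m}=1 \qquad\text{for every packing }\{a_1,\dots,a_m\}.
\end{equation}
If $p$ is odd, each $3$-curve belongs to a packing whose other members are
$2$-curves. So in all cases $A$ is generated by the $t_a$ with $a$ a
$2$-curve. We will also use the following observation: if a disc contains
exactly four punctures, then the remaining $p-4$ punctures can be surrounded
by small curves with disjoint discs lying outside it.

\begin{lemma}\label{lem:indextwo}
Let $a$ be a $2$-curve and let $H=\{\,h\in P: t_{h(a)}=t_a\,\}$. Then
$[P:H]\leq2$. If the index is $2$, then $T_b\notin H$ for every $2$-curve $b$
which surrounds exactly one of the two punctures surrounded by $a$.
\end{lemma}

\begin{proof}
The subgroup $H$ contains every pure mapping class fixing $a$. By
\eqref{eq:packing}, it also contains every pure mapping class which fixes all
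the other members of some packing containing $a$. Moreover, $H$ is normalized
by the stabilizer of $a$ in $\Mod(S)$.

Place the punctures in order at the vertices of a convex polygon in the plane.
For a set $J$ of punctures, let $c_J$ be the boundary of a thin neighborhood
of its convex hull, and put $T_J=T_{c_J}$. After conjugating, we may assume
that $a=c_{12}$. Let $S'$ be obtained by filling in puncture $1$, and let
$\Pi$ be the fundamental group of $S'$ based at that point. In the Birman
exact sequence
\[
    1\longrightarrow\Pi\longrightarrow P\longrightarrow\PMod(S')
    \longrightarrow1,
\]
the stabilizer of $a$ surjects onto $\PMod(S')$, since $a$ bounds a
once-punctured disc in $S'$. Hence $[P:H]=[\Pi:\Pi_H]$, where $\Pi_H$ is the
subgroup of loops whose point-pushing maps lie in $H$.

The group $\Pi$ is free on $x_3,\dots,x_p$, where $x_j$ follows the segment
from $1$ to $j$, circles $j$, and returns. With a suitable common orientation,
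for $j<k$ the product $x_jx_k$ is represented by a simple loop running around
the triangle with vertices $1,j,k$. The push along $x_j$ is $T_{1j}^{\pm1}$,
and the push along $x_jx_k$ is $(T_{1jk}T_{jk}^{-1})^{\pm1}$.

Let $3\leq j<k\leq p$. The twist $T_{jk}$ fixes $a$. Complete $\{a,c_{jk}\}$
to a packing using curves outside the convex hull of $\{1,2,j,k\}$. Then
$T_{1jk}$ fixes every member of this packing other than $a$. Hence
$x_jx_k\in\Pi_H$. It follows that
\[
    x_4^2=(x_4x_5)(x_3x_5)^{-1}(x_3x_4)\in\Pi_H.
\]
The twists $T_{1j}$ with $j\geq3$ are conjugate under the stabilizer of $a$,
so $x_j^2\in\Pi_H$ for all $j$. The elements $x_j^2$ and $x_jx_k$ with $j<k$
generate the subgroup of words of even length, so $[\Pi:\Pi_H]\leq2$.

If the index is $2$, then $T_{13}\notin H$ and $H$ is normal in $P$. Any two
$2$-curves surrounding the same punctures lie in one $P$-orbit. So a curve $b$
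as in the statement can be moved to $c_{13}$ by an element of the stabilizer
of $a$ followed by an element of $P$. Both elements normalize $H$, so
$T_b\notin H$.
\end{proof}

Every subgroup of index at most two in $P$ contains $P_2$, and $\DT_n\leq P_2$
because $n$ is even. So Lemma \ref{lem:indextwo} shows that $A$ is a central
subgroup of $P_2/N$. Let $M=A\otimes\R$. We write $M$ additively and keep the
notation $t_a$ for the image of $t_a$ in $M$.

Let $V=\R^p/\R(e_1+\dots+e_p)$ be the standard representation of the symmetric
group, regarded as a $\Mod(S)$-module.

\begin{prop}\label{prop:standard}
The $\Mod(S)$-modules $M$ and $V$ are isomorphic.
\end{prop}

\begin{proof}
We first show that $P$ acts trivially on $M$. The action factors through the
abelian group $P/P_2$, so all twists about $2$-curves surrounding a given pair
$\{i,j\}$ induce the same operator $\sigma_{ij}$, and these operators commute.
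If $b$ is a $2$-curve surrounding neither $i$ nor $j$, then
$\sigma_{ij}t_b=t_b$, because some $2$-curve surrounding $\{i,j\}$ is disjoint
from $b$.

Let $a$ be a $2$-curve, surrounding $\{1,2\}$ say. Choose a disc which
contains the disc of $a$ and whose punctures are $1,2,3,4$. Inside it, choose
a curve $b$ disjoint from $a$ and surrounding $\{3,4\}$, and also disjoint
curves $c,d$ surrounding $\{1,4\}$ and $\{2,3\}$. The pairs $\{a,b\}$ and
$\{c,d\}$ can be completed to packings by the same curves, so
\begin{equation}\label{eq:exchange}
    t_a+t_b=t_c+t_d.
\end{equation}
The operator $(\sigma_{15}-1)(\sigma_{25}-1)$ kills $t_b$, $t_c$, and $t_d$,
and therefore kills $t_a$. If the $P$-orbit of $t_a$ in $A$ has a second
element $t'$, then by Lemma \ref{lem:indextwo} both $\sigma_{15}$ and
$\sigma_{25}$ interchange $t_a$ and $t'$. In that case
\[
    0=(\sigma_{15}-1)(\sigma_{25}-1)t_a=2(t_a-t')
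\]
in $M$. So $P$ fixes $t_a\in M$, as required.

It follows that for a small curve $a$, the element $t_a\in M$ depends only on
the set $I$ of punctures that $a$ surrounds. Call it $z_I$. By
\eqref{eq:exchange} and symmetry, $z_{ij}+z_{kl}=z_{il}+z_{jk}$ for all
distinct $i,j,k,l$. This says that
\[
    y_i\coloneqq\tfrac12(z_{ij}+z_{ik}-z_{jk})
\]
does not depend on the choice of distinct $j,k\neq i$. We have
$z_{ij}=y_i+y_j$, so the $y_i$ span $M$.

Put $s=y_1+\dots+y_p$. If $p$ is even, a packing by $2$-curves gives $s=0$. If
$p$ is odd, packings with exactly one $3$-curve give $z_{ijk}=y_i+y_j+y_k-s$.
In this case $p\geq9$, so there is also a packing with exactly three
$3$-curves. It gives $s-3s=0$, so again $s=0$. Thus $\dim M\leq p-1$.

For the lower bound, let $\varphi(a)=\sum_{i\in I}e_i\in V$ if $a$ is a small
curve surrounding the two- or three-element set $I$, and let $\varphi(a)=0$ if
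$a$ is not small. Corollary \ref{cor:count} gives an equivariant homomorphism
$\Phi:\DT_n\to V$. It kills the $n$-th power of each element of $\mathcal R$,
since the values of $\varphi$ on a packing add up to $e_1+\dots+e_p=0$. So it
induces an equivariant linear map $M\to V$. This map is onto because the
vectors $e_i+e_j$ span $V$, and it is an isomorphism because $\dim V=p-1$.
\end{proof}

We can now apply the obstruction of Section \ref{sec:centers}.

\thmsphere*

\begin{proof}
Suppose first that $S=S_{0,p}$, and keep the notation above. Let $Z$ be the
center of the finite index normal subgroup $P_2/N$ of $Q$. Then $A\leq Z$, and
$Z/A$ is central in $P_2/\DT_n$. By Theorem \ref{thm:dahmani}(2) and
Proposition \ref{prop:acyl}, $P_2/\DT_n$ has finite center. So $Z/A$ is
finite, and $Z\otimes\R\cong V$ by Proposition \ref{prop:standard}.

If $Q$ acted geometrically on an injective space, then by Proposition
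\ref{prop:monomial} the symmetric group would act on $V$ by signed permutation
matrices in some basis. The alternating group on $p$ letters is simple of
order greater than $(p-1)!$, so it would preserve each of the $p-1$ coordinate
axes. It would then act through an abelian group. This is impossible, since
$V$ is a faithful representation.

Now let $S=S_{2,0}$. The Birman--Hilden surjection $\Mod(S)\to\Mod(S_{0,6})$
has kernel of order two. The preimage of $\mathcal R$ is a finite union of
conjugacy classes, and we take the $f_i$ to be representatives of these. The
resulting quotient $\widetilde Q$ surjects onto the group $Q$ constructed for
$p=6$, with kernel of order at most two. Suppose $\widetilde Q$ acts
geometrically on an injective space. The fixed point set of this kernel is
nonempty and injective \cite[Prop.~1.2]{Lan13}, and it is invariant under
$\widetilde Q$. So $Q$ acts geometrically on it, which we have just ruled out.

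The last statement of the theorem follows from Proposition \ref{prop:hhp}.
\end{proof}

The exclusion of $p=7$ is necessary for this construction. In that case every
packing has exactly one $3$-curve, so $\varphi$ lifts to $\R^7$: subtract
$e_1+\dots+e_7$ from its value on each $3$-curve. The module $M$ is then the
permutation representation $\R^7$, which Proposition \ref{prop:monomial}
allows.

\section{Application to the Mangioni--Sisto conjecture}
\label{sec:conj}

It remains to assemble the cases and to account for orientation-reversing
mapping classes.

\thmall*

\begin{proof}
Choose $f_1,\dots,f_l$ as follows. If $g\geq3$, take a genus one bounding pair
map. If $g\in\{1,2\}$ and $p\geq1$, take a simple push. Otherwise, take the
elements constructed in Section \ref{sec:sphere}. Let $N_m$ be the normal
closure of $f_1^m,\dots,f_l^m$ in $\Mod(S)$. By Theorems \ref{thm:heisenberg},
\ref{thm:push}, and \ref{thm:sphere}, there is an $n_0$ such that, for every
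positive multiple $m$ of $n_0$, the group $\Mod(S)/N_m$
\begin{enumerate}
    \item contains the Heisenberg group, or
    \item has a finite subset whose centralizer is not finitely generated, or
    \item has no geometric action on an injective metric space.
\end{enumerate}
By Propositions \ref{prop:hhp} and \ref{prop:semihyp}, a hierarchically
hyperbolic group has none of these properties.

In each case, the set of $\Mod(S)$-conjugates of the $f_i^{\pm1}$ is invariant
under $\Mod^\pm(S)$. Indeed, an orientation-reversing class preserves the
topological types of the curve systems used above and conjugates twists to
inverses of twists. (For $S_{2,0}$, apply this on $S_{0,6}$, using the
Birman--Hilden map between the extended groups.) So $N_m$ is also the normal
closure of the $f_i^m$ in $\Mod^\pm(S)$, and $\Mod(S)/N_m$ has index two in
$\Mod^\pm(S)/N_m$. Each of (1), (2), and (3) passes from a finite index
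subgroup to the whole group, so $\Mod^\pm(S)/N_m$ is not a hierarchically
hyperbolic group either.

Thus for every $n\geq1$, the choice $k_1=\dots=k_l=n_0$ violates the
conclusion of the conjecture, both in $\Mod^\pm(S)$ and in $\Mod(S)$.
\end{proof}

\end{document}
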